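\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\coll}{\mathrm{coll}}
\newcommand{\Seq}[1]{\langle #1 \rangle}
\newcommand{\rest}{\upharpoonright}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\LL}{\mathrm{L}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Aronszajn Subtrees From a Dominating Function]
{Aronszajn Subtrees From One Dominating Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lamei Ramandi and Todorcevic proved, from one inaccessible cardinal, the
consistency of the statement that Kurepa trees exist and all of them have
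Aronszajn subtrees. We give a short proof of their theorem. The model is the
Levy collapse followed by one dominating function on $\omega_1$, and the
argument needs only basic facts about forcing. In an independent last section
we show that the inaccessible cardinal is necessary.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the problem of whether a Kurepa tree must contain an
Aronszajn subtree. Jensen found a counterexample in $\LL$, and Todorcevic added
one by countably closed forcing (see \cite{LT,LTfree} for the history).
Komj\'ath \cite{Komjath} used two inaccessible cardinals to obtain a model with
Kurepa trees and no counterexample. Lamei Ramandi and Todorcevic showed that one
inaccessible is enough.

\begin{thm}[\cite{LT}]\label{LTthm}
Relative to an inaccessible cardinal, it is consistent that Kurepa trees exist
and each of them has an Aronszajn subtree.
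\end{thm}

Their model is a ccc extension of a Levy collapse of $\LL$, by a poset defined
from a $\square_{\omega_1}$-sequence and the function $\rho$. They prove a new
inequality for $\rho$ in order to find Aronszajn subtrees in all Kurepa subsets
of the generic tree. They then show that every Kurepa tree contains a club copy
of such a subset. This requires a close analysis of the branches added by the
poset, together with results of Jensen--Schlechta and Abraham--Shelah on Souslin
trees.

We obtain Theorem \ref{LTthm} in a different model, where none of these steps is
needed. Let $\D$ be the tree version of Hechler forcing on $\omega_1$
(Definition \ref{D}).

\begin{thm}\label{main}
Assume $\kappa$ is inaccessible. Then $\coll(\omega_1,<\kappa)*\dot{\D}$ forces
that Kurepa trees exist and each of them has an Aronszajn subtree.
\end{thm}

Here the ground model and the inaccessible are arbitrary, the forcing is
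countably closed, and $\CH$ holds in the extension.

The proof is a variation on Silver's proof that there are no Kurepa trees after
the Levy collapse \cite{Silver}. A Kurepa tree $K$ lies in a small intermediate
model and has a branch $b$ outside it. Silver places conditions on the nodes of
the binary tree so that different nodes decide $b$ differently. We place them on
the nodes of a special Aronszajn tree instead, and the decisions form a copy of
that tree, restricted to uncountably many levels, in $K$. The only difficulty is
to pass limit levels, since the quotient forcing need not be countably closed.
But at each moment only countably many conditions have been placed, so a single
condition of $\D$ can provide for all of them in advance.

The use of a branch that is new over an intermediate model is common to
\cite{Silver} and \cite{LT}. It also appears in the work of Giron and Hayut
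\cite{GH}, who combine the Levy collapse with a countably closed poset adding a
Kurepa tree, in order to get a model with no sealed Kurepa trees. Lambie-Hanson
and Stejskalov\'a \cite{LS} have a model in which all weak Kurepa trees have
Aronszajn subtrees, but it has no Kurepa trees.

It is asked in \cite{LT} whether the remaining inaccessible is needed, and a
partial answer is given in \cite{LTfree}. The last section, which plays no part
in the proof of Theorem \ref{main}, shows that it is.

\begin{thm}\label{sharp}
If $\omega_2$ is not inaccessible in $\LL$, then some Kurepa tree has no
Aronszajn subtree.
\end{thm}

\section{Preliminaries}

An $\omega_1$-tree is a tree $T$ of height $\omega_1$ whose levels $T_\alpha$
are countable. It is \emph{Kurepa} if it has at least $\aleph_2$ cofinal
branches. The node of height $\alpha$ on a branch $b$ is written $b(\alpha)$. An
\emph{Aronszajn subtree} of $T$ is an uncountable downward closed subset with no
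uncountable chain.\footnote{Asking for downward closure makes no difference.
Suppose $A\subset T$ is an Aronszajn tree in the inherited order and its
downward closure contains a cofinal branch $c$. For each $x\in c$ above the
countable set $c\cap A$, take a minimal element of $A$ above $x$. This gives
uncountably many elements on one level of $A$, a contradiction.} Recall that
$\ZFC$ proves the existence of a \emph{special} Aronszajn tree, that is, an
$\omega_1$-tree which is a countable union of antichains. Such a tree has no
uncountable chain in any extension preserving $\omega_1$.

A suborder $Q$ of a poset $P$ is \emph{complete} if conditions incompatible in
$Q$ are incompatible in $P$, and every $p\in P$ has a \emph{reduction}: a
condition of $Q$ all of whose extensions in $Q$ are compatible with $p$.

\begin{fact}[{\cite[Chapter VII, \S7 and Exercises D3--D5]{Kunen}}]
\label{quotient}
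Assume $Q$ is a complete suborder of $P$. If $G\subset P$ is $\V$-generic, then
so is $G\cap Q\subset Q$. Conversely, let $F\subset Q$ be $\V$-generic and let
$P/F$ consist of the conditions of $P$ compatible with all members of $F$. Then
every $\V[F]$-generic filter on $P/F$ is a $\V$-generic filter on $P$ which
includes $F$.
\end{fact}

We also use the standard properties of the Levy collapse
$\coll(\omega_1,<\kappa)$ of an inaccessible $\kappa$
\cite[Chapters VII and VIII]{Kunen}. It is countably closed and forces $\CH$ and
$\kappa=\omega_2$. If $G$ is generic and $G_\mu=G\cap\coll(\omega_1,<\mu)$, then
$\V[G]$ is an extension of $\V[G_\mu]$ by a countably closed poset, and every
subset of $\omega_1$ in $\V[G]$ is in $\V[G_\mu]$ for some $\mu<\kappa$.

The next poset is a variant of Hechler's \cite{Hechler}. See \cite{Palumbo} for
the tree version on $\omega$, and \cite{CS} for the ordinary version on
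uncountable cardinals. Let $\Sigma=\omega_1^{<\omega_1}$ be the set of countable
sequences of countable ordinals.

\begin{defn}\label{D}
$\D$ consists of all pairs $(s,f)$ with $s\in\Sigma$ and
$f:\Sigma\longrightarrow\omega_1$. We call $s$ the \emph{stem}. A sequence $t$
of length at most $\omega_1$ \emph{obeys} $(s,f)$ if $s\subset t$ and
$$t(\alpha)\geq f(t\rest\alpha)\quad\text{for all }
\alpha\in\dom(t)\setminus\dom(s).$$
We let $(t,g)\leq(s,f)$ if $t$ obeys $(s,f)$ and $g\geq f$ pointwise.
\end{defn}

Two conditions are compatible exactly when some sequence obeys both: take the
longer stem and the maximum of the two functions. The union of the stems in a
generic filter is a function $d:\omega_1\longrightarrow\omega_1$ which obeys all
conditions in the filter. Any condition obeyed by $d$ is therefore compatible
with all members of the filter, and so belongs to it. Hence we may identify the
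filter with $d$.

\begin{lem}\label{Kurepa}
Assume $\CH$. Then $\D$ is countably closed, has the $\aleph_2$-cc, and adds a
Kurepa tree.
\end{lem}

\begin{proof}
A decreasing sequence $\Seq{(s_n,f_n):n\in\omega}$ has the lower bound
$(\bigcup_n s_n,\sup_n f_n)$. There are $\aleph_1$ stems, and conditions with
the same stem are compatible. So $\D$ has the $\aleph_2$-cc and preserves
cardinals.

Fix an injection $e:2^{<\omega_1}\longrightarrow\omega_1$ in $\V$ and let $d$ be
generic. For $x\in2^{\omega_1}\cap\V$, the conditions $(s,f)$ such that
$f(t)\geq e(x\rest\dom(t))$ for all $t$ are dense. So there is
$\gamma\in\omega_1$ such that $e(x\rest\alpha)\leq d(\alpha)$ for all
$\alpha\geq\gamma$. One $\gamma$ works for all $x$ in a set $X$ of size
$\aleph_2$. The levels of the tree $\{x\rest\alpha:x\in X,\ \alpha\in\omega_1\}$
are countable from $\gamma$ on, and hence also below $\gamma$. Thus it is a
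Kurepa tree.
\end{proof}

\section{$\D$ as a Complete Suborder}

In this section and the next we assume $\CH$ and fix a countably closed poset
$R$. Let $\dot\D$ name the poset of Definition \ref{D} as computed in the
extension by $R$. Since $R$ does not change $\Sigma$, the iteration $R*\dot\D$
has a dense subset $P$ consisting of the triples $p=(r,s,\dot f)$, where
$r\in R$, $s\in\Sigma$ and $\dot f$ is an $R$-name for a function from $\Sigma$
to $\omega_1$. We call $s_p=s$ the stem of $p$. We view the poset $\D$ of the
ground model as a suborder of $P$, by identifying $(s,f)$ with $(1,s,\check f)$.

\begin{lem}\label{complete}
\leavevmode
\begin{enumerate}
\item Every countable decreasing sequence in $P$ has a lower bound whose stem is
the union of the stems in the sequence.
\item $\D$ is a complete suborder of $P$, and every $p\in P$ has a reduction of
the form $(s_p,f_p)$.
\end{enumerate}
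\end{lem}

\begin{proof}
For (1), take a lower bound of the first coordinates, the union of the stems,
and a name for the supremum of the third coordinates.

For (2), if two conditions of $\D$ have a common extension in $P$, then its stem
obeys both, so they are compatible in $\D$. Now let $p=(r,s,\dot f)$. By $\CH$,
write $\Sigma=\{t_i:i\in\omega_1\}$. Choose a decreasing sequence
$\Seq{r_i:i\in\omega_1}$ below $r$ such that $r_i$ decides $\dot f(t_i)$, and
let $f_p(t_i)$ be the decided value. Suppose $(t,g)\leq(s,f_p)$ in $\D$. Take
$i$ so large that all initial segments of $t$ are listed before stage $i$. Then
$r_i$ forces that $t$ obeys $(s,\dot f)$. Therefore
$(r_i,t,\max(\dot f,\check g))$ extends both $p$ and $(t,g)$.
\end{proof}

Fix such a function $f_p$ for every $p\in P$.

\begin{lem}\label{alive}
Assume $d$ is $\V$-generic for $\D$ and $p\in P$.
\begin{enumerate}
\item If $d$ obeys $(s_p,f_p)$, then $p\in P/d$.
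\item If $p\in P/d$ and $\dom(s_p)\leq\gamma<\omega_1$, then $p$ has an
extension in $P$ with stem $d\rest\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), any condition of $\D$ obeyed by $d$ has a common extension in $\D$ with
the reduction $(s_p,f_p)$, so it is compatible with $p$.

In (2), $p=(r,s,\dot f)$ is compatible with $(d\rest\gamma,0)$. Let
$(r',t,\dot g)$ extend both. Then $s\subset d\rest\gamma\subset t$, and $r'$
forces that $t$ obeys $(s,\dot f)$. Hence $(r',d\rest\gamma,\dot f)\leq p$.
\end{proof}

\section{Climbing an Aronszajn Tree Along $d$}

In this section we turn one new branch into an Aronszajn subtree. No large
cardinal is involved.

\begin{prop}\label{key}
$P$ forces that every $\omega_1$-tree in $\V[\dot d]$ which has a cofinal branch
outside $\V[\dot d]$ has an Aronszajn subtree.
\end{prop}

\begin{proof}
Otherwise there are a $\D$-name $\dot K$, a $P$-name $\dot b$ and a condition
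$p^*\in P$ which forces the following: $\dot K$ is an $\omega_1$-tree on the set
$\omega_1$ with no Aronszajn subtree, and $\dot b\notin\V[\dot d]$ is a cofinal
branch of $\dot K$. Fix in $\V$ a special Aronszajn tree $U$ with a single root.

A \emph{labeling} of $U_\xi$ is a family $\ell=\Seq{p_u:u\in U_\xi}$ of
conditions in $P$ with a common stem, which we call the stem of $\ell$. A
labeling $\Seq{p_v:v\in U_{\xi+1}}$ \emph{refines} $\ell$ if
\begin{enumerate}
\item[(a)] its stem properly extends the stem of $\ell$,
\item[(b)] $p_v\leq p_u$ whenever $u\in U_\xi$, $v\in U_{\xi+1}$ and $u<_Uv$,
and
\item[(c)] for some countable $\eta\geq\xi$, the conditions $p_v$ for
$v\in U_{\xi+1}$ force pairwise distinct values for $\dot b(\eta)$.
\end{enumerate}
Fix in $\V$ a well-ordering of all labelings. Let $t\supset s_{p^*}$ be either
an element of $\Sigma$ or a $\V$-generic function for $\D$. We define labelings
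$\ell_\xi=\Seq{p_u:u\in U_\xi}$ recursively, and call their sequence the
\emph{climb along $t$}.
\begin{itemize}
\item $\ell_0$ assigns $p^*$ to the root.
\item Given $\ell_\xi$, consider its refinements whose stem is an initial
segment of $t$. If there are none, the climb stops. Otherwise $\ell_{\xi+1}$ is
the first among those with the shortest stem.
\item If $\xi<\omega_1$ is a limit, $\ell_\xi$ is the first labeling of $U_\xi$
whose stem is the union of the earlier stems and which has $p_v\leq p_u$
whenever $u<_Uv\in U_\xi$.
\end{itemize}
The limit step is always possible. Indeed, the sequence of earlier labelings is
in $\V$ because $\D$ is countably closed, and Lemma \ref{complete}(1) applies to
the decreasing sequence $\Seq{p_u:u<_Uv}$ for each $v\in U_\xi$.

Since we always take the shortest stem, the choices up to and including
$\ell_\xi$ depend only on the part of $t$ which is the stem of $\ell_\xi$. Thus:
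\begin{enumerate}
\item[$(*)$] a condition $p$ which occurs in the climb along $t$ also occurs in
the climb along every initial segment of $t$ that extends $s_p$.
\end{enumerate}
The stems in a climb strictly increase and the levels of $U$ are countable. So
for $t\in\Sigma$ only countably many conditions occur in the climb along $t$,
and we can define $f^*:\Sigma\longrightarrow\omega_1$ in $\V$ by
$$f^*(t)=\sup\{f_p(t):p\text{ occurs in the climb along }t\}.$$
Here $f^*(t)=0$ if $t$ does not extend $s_{p^*}$.

Let $d$ be $\V$-generic for $\D$ and obey $(s_{p^*},f^*)$. We work in $\V[d]$,
and $\ell_\xi$ and $p_u$ now refer to the climb along $d$.

\begin{claim}\label{inside}
Every condition $p$ in the climb along $d$ is in $P/d$.
\end{claim}

\begin{proof}
We have $s_{p^*}\subset s_p\subset d$. If $\alpha\geq\dom(s_p)$, then $p$ occurs
in the climb along $d\rest\alpha$ by $(*)$, so
$$d(\alpha)\geq f^*(d\rest\alpha)\geq f_p(d\rest\alpha).$$
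Thus $d$ obeys $(s_p,f_p)$, and Lemma \ref{alive}(1) applies.
\end{proof}

In particular $p^*\in P/d$. By Fact \ref{quotient}, the interpretation $K$ of
$\dot K$ is an $\omega_1$-tree, and in any extension of $\V[d]$ by $P/d$ below
$p^*$ the name $\dot b$ gives a new cofinal branch $b$ of $K$.

\begin{claim}\label{long}
The climb along $d$ has length $\omega_1$.
\end{claim}

\begin{proof}
Assume $\ell_\xi$ is defined. For $u\in U_\xi$, let $S^u$ be the set of all
$x\in K$ such that, for some $\eta$, some $q\leq p_u$ in $P/d$ satisfies
$q\Vdash_P\dot b(\eta)=x$. By Fact \ref{quotient} and Claim \ref{inside}, $S^u$
is the nonempty set of nodes which can lie on $b$ after forcing with $P/d$ below
$p_u$. So every $x\in S^u$ has successors in $S^u$ on all higher levels. It also
has two incomparable successors in $S^u$. Otherwise, in such an extension with
$x\in b$, the branch $b$ would be the set of nodes of $S^u$ comparable with $x$,
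and this set is in $\V[d]$. It follows that $S^u$ has an infinite antichain, and
therefore $S^u\cap K_\eta$ is infinite for all large enough $\eta<\omega_1$.

Fix $\eta\geq\xi$ which is large enough for all $u\in U_\xi$. Going through the
countably many $v\in U_{\xi+1}$ one at a time, choose $q_v\in P/d$ below $p_u$,
where $u$ is the immediate predecessor of $v$, so that the $q_v$ force pairwise
distinct values for $\dot b(\eta)$. Let $\gamma<\omega_1$ be greater than the
lengths of all their stems. By Lemma \ref{alive}(2), extend each $q_v$ to a
condition with stem $d\rest\gamma$. The resulting family is countable, so it is
in $\V$, and it refines $\ell_\xi$. Hence $\ell_{\xi+1}$ is defined.
\end{proof}

For each $\xi\in\omega_1$ let $\eta_\xi\geq\xi$ witness (c) for $\ell_{\xi+1}$.
For $v\in U_{\xi+1}$ let $x_v$ be the value which $p_v$ forces for
$\dot b(\eta_\xi)$. By Claim \ref{inside}, $x_v\in K_{\eta_\xi}$. Choose an
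uncountable $I\subset\omega_1$ on which $\xi\mapsto\eta_\xi$ is strictly
increasing. Let $U'=\bigcup_{\xi\in I}U_{\xi+1}$, and let $A$ be the downward
closure of $\{x_v:v\in U'\}$ in $K$.

If $u<_Uv$ are in $U'$, then $p_v$ is in $P/d$ and forces both $x_u$ and $x_v$
into $\dot b$, so $x_u<_Kx_v$. Together with (c), this shows that $v\mapsto x_v$
maps $U_{\xi+1}$ bijectively onto $A\cap K_{\eta_\xi}$ for every $\xi\in I$. It
is therefore an isomorphism from $U'$ onto the restriction of $A$ to these
levels. So $A$ is uncountable, and a cofinal branch of $A$ would give an
uncountable chain in $U$.

Finally, force with $P/d$ below $p^*$. The result is an extension of $\V$ by a
generic filter on $P$ containing $p^*$. It has the same $\omega_1$ as $\V$, and
$U$ is special, so there $A$ is an Aronszajn subtree of $K$. This contradicts
the choice of $p^*$.
\end{proof}

\section{One Inaccessible Is Enough}

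It remains to see that after the Levy collapse Proposition \ref{key} applies to
every Kurepa tree.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G\subset\coll(\omega_1,<\kappa)$ be $\V$-generic and let $d$ be
$\V[G]$-generic for the poset $\D$ of $\V[G]$. By Lemma \ref{Kurepa}, in
$\V[G][d]$ we have $\kappa=\omega_2$ and there is a Kurepa tree.

Let $K=(\omega_1,<_K)$ be any Kurepa tree in $\V[G][d]$. Taking a nice name for
$<_K$, we get a sequence $\Seq{Z_{\alpha,\beta}:\alpha,\beta\in\omega_1}\in\V[G]$
of antichains of $\D$ such that $\alpha<_K\beta$ if and only if $d$ obeys a
member of $Z_{\alpha,\beta}$. By $\CH$ and the $\aleph_2$-cc, this sequence is
coded by a subset of $\omega_1$. So it belongs to $W=\V[G_\mu]$ for some
$\mu<\kappa$, which we take large enough that $W$ satisfies $\CH$. Then
$K\in W[d]$.

The model $\V[G]$ is an extension of $W$ by a countably closed poset $R$. By
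Lemma \ref{complete}(2), $d$ is $W$-generic for the poset $\D$ of $W$. Thus
$W[d]$ is an extension of $\V$ by a poset of size less than $\kappa$, and
$\kappa$ is still inaccessible in $W[d]$. In particular, fewer than $\kappa$
branches of $K$ are in $W[d]$. Since $K$ is Kurepa in $\V[G][d]$, it has a
cofinal branch outside $W[d]$. By Proposition \ref{key}, applied to $R$ over the
ground model $W$, $K$ has an Aronszajn subtree in $\V[G][d]$.
\end{proof}

This completes the proof of Theorem \ref{LTthm}.

\section{The Last Inaccessible Stays}

In this section, which is independent of Sections 3--5, we prove Theorem
\ref{sharp}. The trees come from Solovay's construction of a Kurepa tree (see
\cite[\S4]{Jech}). The idea of excluding an Aronszajn subtree by comparing the
heights of collapsed Skolem hulls is taken from \cite{LTfree}, which builds on
Jensen's argument in $\LL$. That paper assumes the existence of a subset of
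$\omega_1$ which is maximal in a certain sense. We replace this assumption by an
infinite descent.

Call $B\subset\omega_1$ \emph{correct} if $\omega_1^{\LL[B]}=\omega_1$ and
$\omega_2^{\LL[B]}=\omega_2$. As usual, $\ZFC^-$ is set theory without the power
set axiom.

\begin{lem}\label{Solovay}
Assume $B$ is correct, $\theta\geq\omega_2$ is a regular cardinal of $\LL[B]$,
and $a\in\LL_\theta[B]$. Then there is a Kurepa tree $T\subset2^{<\omega_1}$
with the following property. If $\delta$ is a limit ordinal and $t\in T_\delta$
takes the value $1$ cofinally often, then there is a countable
$M\prec\LL_\theta[B]$ such that $a,B\in M$, $M\cap\omega_1=\delta$, and $t$
belongs to every transitive model of $\ZFC^-$ which has the transitive collapse
of $M$ as an element.
\end{lem}

\begin{proof}
Let $x$ range over the clubs of $\omega_1$ in $\LL[B]$. For
$\delta\in\omega_1$, let $M(x,\delta)\prec\LL_\theta[B]$ consist of the elements
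definable in $\LL_\theta[B]$ from parameters in $\delta\cup\{x,a,B\}$. Then
$$C_x=\{\delta\in\omega_1:M(x,\delta)\cap\omega_1=\delta\}$$
is a club in $\LL[B]$ and $C_x\subset x$. The club filter has no base of size
$\aleph_1$ and $B$ is correct, so there are $\aleph_2$ distinct sets $C_x$. Let
$T$ consist of the proper initial segments of their characteristic functions.

Suppose $\delta\in C_x$. By condensation, $M(x,\delta)$ collapses to a model
$\LL_\beta[B\cap\delta]$ in which $\delta$ is the first uncountable ordinal. The
set $C_x\cap\delta$ can be computed from the satisfaction relation of this model
and the images of $x,a,B$. So it belongs to every transitive model of $\ZFC^-$
which has $\LL_\beta[B\cap\delta]$ as an element. Since each $C_x$ is closed,
$T$ has the stated property.

It remains to show that the levels of $T$ are countable. Each nonempty set
$C_x\cap(\alpha+1)$ has a largest element. So it is enough to fix
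$\delta\in\bigcup_xC_x$ and show that $F=\{C_x\cap\delta:\delta\in C_x\}$ is
countable.

First assume $\omega_1^{\LL[B\cap\alpha]}=\omega_1$ for some
$\alpha\in\omega_1$. The least such $\alpha$ is definable from $B$ in
$\LL_\theta[B]$, so it is below $\delta$. Hence $\delta$ is countable in some
countable model $\LL_\eta[B\cap\delta]$ of $\ZFC^-$. All the ordinals $\beta$
above are less than $\eta$, so $F\subset\LL_\eta[B\cap\delta]$.

Now assume there is no such $\alpha$. Since $\delta$ is countable in $\LL[B]$,
it is countable in $\LL[B\cap\alpha]$ for some countable $\alpha\geq\delta$.
Then $(\delta^+)^{\LL[B\cap\delta]}\leq\omega_1^{\LL[B\cap\alpha]}<\omega_1$. By
condensation, $\LL[B\cap\delta]$ has only countably many subsets of $\delta$,
and $F\subset\LL[B\cap\delta]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By the hypothesis, $\omega_2=(\lambda^+)^{\LL}$ for some $\lambda$. Let
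$B_0\subset\omega_1$ code a map from $\omega_1$ onto $\lambda$ and maps from
$\omega$ onto all nonzero countable ordinals. Then $B_0$ is correct. Let
$a_0=\emptyset$, and assume for a contradiction that every Kurepa tree has an
Aronszajn subtree.

Given $B_n$ and $a_n$, apply Lemma \ref{Solovay} to them with
$\theta=\omega_{n+2}^{\LL[B_n]}$, and let $A^n$ be an Aronszajn subtree of the
resulting tree. Let $a_{n+1}=(B_n,A^n)$, and let $B_{n+1}\subset\omega_1$ code
$a_{n+1}$. Then $B_{n+1}$ is correct and $a_{n+1}\in\LL_{\omega_2}[B_{n+1}]$.

For club many limit $\delta$, every $t\in A^n_\delta$ takes the value $1$
cofinally often. Otherwise pressing down would give a node $s$ such that
uncountably many nodes of $A^n$ consist of $s$ followed by zeros, and these form
a chain. Fix $\delta$ in all of these clubs and choose $t_n\in A^n_\delta$ for
each $n$. Let $N_n=\LL_{\beta_n}[B_n\cap\delta]$ be the transitive collapse of
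the model which Lemma \ref{Solovay} provides for $t_n$. It is a model of
$\ZFC^-$ with exactly $n+1$ uncountable cardinals.

The model $N_{n+1}$ contains $B_n\cap\delta$ and $A^n\cap2^{<\delta}$, and by
elementarity it contains no cofinal branch of this tree. So
$t_n\notin N_{n+1}$. If $\beta_n<\beta_{n+1}$, then $N_n\in N_{n+1}$ and hence
$t_n\in N_{n+1}$, which we have just excluded. If $\beta_n=\beta_{n+1}$, then
$N_n$ is an inner model of $N_{n+1}$ with fewer cardinals, which is impossible.
Therefore $\beta_{n+1}<\beta_n$ for all $n$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CS}
J.~Cummings and S.~Shelah.
\newblock Cardinal invariants above the continuum.
\newblock {\em Ann. Pure Appl. Logic}, 75(3):251--268, 1995.

\bibitem{GH}
I.~Giron and Y.~Hayut.
\newblock Sealed {K}urepa trees.
\newblock arXiv:2401.00572.

\bibitem{Hechler}
S.~H. Hechler.
\newblock On the existence of certain cofinal subsets of ${}^\omega\omega$.
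\newblock In {\em Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part II,
pages 155--173. Amer. Math. Soc., 1974.

\bibitem{Jech}
T.~J. Jech.
\newblock Trees.
\newblock {\em J. Symbolic Logic}, 36:1--14, 1971.

\bibitem{Komjath}
P.~Komj\'ath.
\newblock Morasses and the {L}\'evy-collapse.
\newblock {\em J. Symbolic Logic}, 52(1):111--115, 1987.

\bibitem{Kunen}
K.~Kunen.
\newblock {\em Set Theory: An Introduction to Independence Proofs}.
\newblock North-Holland, 1980.

\bibitem{LS}
C.~Lambie-Hanson and \v{S}.~Stejskalov\'a.
\newblock Kurepa trees, continuous images, and perfect set properties.
\newblock arXiv:2411.19839.

\bibitem{LT}
H.~Lamei~Ramandi and S.~Todorcevic.
\newblock Can you take {K}omjath's inaccessible away?
\newblock {\em Ann. Pure Appl. Logic}, 175(7):103452, 2024.

\bibitem{LTfree}
H.~Lamei~Ramandi and S.~Todorcevic.
\newblock Aronszajn free {K}urepa trees.
\newblock arXiv:2010.06814.

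\bibitem{Palumbo}
J.~Palumbo.
\newblock Unbounded and dominating reals in {H}echler extensions.
\newblock arXiv:1201.2932.

\bibitem{Silver}
J.~Silver.
\newblock The independence of {K}urepa's conjecture and two-cardinal conjectures
in model theory.
\newblock In {\em Axiomatic Set Theory}, Proc. Sympos. Pure Math. 13, Part I,
pages 383--390. Amer. Math. Soc., 1971.

\end{thebibliography}
\end{document}
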